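\documentclass[aip,cha,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}

\begin{document}

\title{Existence and rigidity of Hyperbolic Covariant Coherent Structures in two dimensional flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conti and Badin defined Hyperbolic Covariant Coherent Structures (HCCSs) as curves on which the two Covariant Lyapunov Vectors (CLVs) of a flow are orthogonal. They argued that such a curve, if aligned with one of the vectors, is asymptotically the most attracting or repelling one. We determine when aligned curves exist in smooth, incompressible, time periodic flows. For a saddle with a transverse homoclinic orbit, an attracting HCCS crosses the stable manifold in some area preserving coordinates if and only if all Birkhoff invariants of the saddle vanish and a slope invariant is constant along its unstable manifold. A nonzero Birkhoff invariant gives a lower bound on the departure from orthogonality. In a chaotic zone, it forces every level set of the angle between the CLVs to have zero area, and zero length on almost every line of either CLV field. It follows that a generic flow has no exact HCCS at any time. We verify the obstruction in two examples, a weakly forced Hamiltonian system and the double gyre with small forcing.
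\end{abstract}

\maketitle

\section{Introduction}

A smooth velocity field with periodic time dependence is enough to draw a patch of tracer into exponentially long filaments. The filaments gather along distinguished material curves, the hyperbolic Lagrangian Coherent Structures (LCSs). Locating these curves is a central task in the study of transport in the ocean and the atmosphere \cite{Haller2015}.

Most methods for this task work on a finite time interval. LCSs have been identified with ridges of the Finite Time Lyapunov Exponents \cite{Shadden}, with material lines of maximal normal repulsion \cite{Haller2011}, and with shearless lines tangent to the eigenvectors of the Cauchy Green tensor \cite{Farazmand}. Objective Eulerian Coherent Structures are the limit of a vanishing interval \cite{Serra}.

Conti and Badin \cite{CB} addressed the opposite limit by means of the Covariant Lyapunov Vectors (CLVs) ${\bf w}_1$ and ${\bf w}_2$, the directions of asymptotic expansion and contraction \cite{Oseledec,Ruelle,Ginelli}. They called Hyperbolic Covariant Coherent Structure (HCCS) an isoline on which the angle $\theta$ between the CLVs is $\pi/2$. If the isoline is tangent to ${\bf w}_1$, a displacement normal to it decays, whereas a displacement normal to a nearby curve eventually grows. In this sense the isoline is the most attracting curve. The argument is conditional, because it asks one curve to satisfy two requirements, orthogonality and alignment. The computations of Ref.~\onlinecite{CB} accept angles within $0.087$ radians of $\pi/2$, and so do not test whether both can hold exactly. Do such curves exist? Which property of the flow decides this? We know of no later work that settles these questions.

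In this work we study them for time periodic incompressible flows. The main result, Theorem \ref{thm:main}, is a necessary and sufficient condition for an HCCS to cross the stable manifold of a saddle. The condition consists of infinitely many equalities, none of which depends on the coordinates or on the time of observation. Theorem \ref{thm:zone} shows that the failure of one of these equalities, the vanishing of a Birkhoff invariant, excludes orthogonality even on subsets of positive length of typical CLV lines. Theorem \ref{thm:generic} deduces that generic flows have no exact HCCS.

The starting point is that ${\bf w}_2$ is smooth along an attracting HCCS, since it is the normal vector. The closest earlier results therefore concern the smoothness of invariant directions. For area preserving Anosov maps, Anosov \cite{Anosov} found an obstruction to $C^2$ regularity at periodic points, which is the first Birkhoff invariant, and Hurder and Katok \cite{HK} proved that it is the only one. The period map of a flow on the torus is isotopic to the identity and is never Anosov. Our criterion assumes no global hyperbolicity, and it involves the Birkhoff invariants of all orders together with a further slope invariant. In chaotic zones we use the templates of Tsujii and Zhang \cite{TZ}. Our Lemma \ref{lem:dich} is a version for surfaces of a dichotomy of Eskin, Potrie and Zhang \cite{EPZ}, and its method is theirs. Related uses of templates, including their values at homoclinic points, appear in Refs.~\onlinecite{LXZ,GL}. Finally, Bochi and Lessa \cite{BL} showed that the distribution of $\theta$ can be prescribed freely for measurable products of matrices. For smooth flows we find that an atom in this distribution is a rigid phenomenon.

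Section \ref{sec:clv} introduces the CLVs and contains the general theorems. Section \ref{sec:ex} treats the examples, and section \ref{sec:con} gives the conclusions. Two technical arguments are placed in the appendices.

\section{\label{sec:clv}Covariant Lyapunov Vectors}

Let $D$ be a flat two dimensional torus, and let ${\bf v}({\bf x},t)$ be a divergence free velocity field on $D$, periodic in $t$. Smooth always means $C^\infty$, and ${\bf v}$ is smooth. A flow with a smooth stream function in a compact planar domain with impermeable walls extends to a torus, so it is included. Fix a time $t_0$ and let $f$ be the flow map over one period starting at $t_0$. The tangent propagator ${\bf F}^n=\nabla f^n$ has determinant one.

The CLVs at ${\bf x}$ are unit vectors such that
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\|{\bf F}^{-n}{\bf w}_1\|<0,\qquad
\limsup_{n\to\infty}\frac1n\log\|{\bf F}^{n}{\bf w}_2\|<0 .
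\end{equation}
Since area is preserved, each is unique up to sign when it exists. At regular points with nonzero Lyapunov exponents they span the Oseledec splitting. Their angle is $\theta=\cos^{-1}|{\bf w}_1\cdot{\bf w}_2|$. A smooth arc is an \emph{unstable curve} if it is everywhere tangent to ${\bf w}_1$, and a \emph{stable curve} if it is everywhere tangent to ${\bf w}_2$. We say that two curves \emph{cross} if they meet transversally at an interior point of both.

Let $p$ be a saddle of $f$ of period $N$, with stable and unstable manifolds $W^s(p)$ and $W^u(p)$. By Sternberg's theorem \cite{Sternberg,BLW}, there are smooth area preserving coordinates on a square centred at $p$ in which $f^N$ is, up to an overall sign,
\begin{equation}
g(X,Y)=\left(Xe^{\Omega(I)},\,Ye^{-\Omega(I)}\right),\qquad I=XY,\qquad
\Omega(I)\sim\Omega_0+\sum_{m\ge1}a_mI^m ,
\label{nf}
\end{equation}
with $\Omega_0>0$. If the sign is negative we take $g=f^{2N}$, which doubles $\Omega$. The Taylor coefficients $a_m$ are the \emph{Birkhoff invariants} of $p$. If they all vanish, the same theorem allows us to take $\Omega$ constant, and we do so.

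A \emph{crossing point} of $p$ is a point of $W^u(p)\setminus\{p\}$ at which a stable curve crosses $W^u(p)$. Transverse homoclinic points are examples. At a crossing point $(X,0)$ we define the slope invariant
\begin{equation}
\kappa=\frac1{X^2}\frac{dX}{dY},
\label{kappa}
\end{equation}
where the derivative is taken along the stable curve.

\begin{defn}
The saddle $p$ is \textbf{flat} if all its Birkhoff invariants vanish and $\kappa$ has the same value at all crossing points in the square.
\end{defn}

When $g$ is linear, the smooth invariant line fields along the $X$ axis and transverse to it are exactly the fields $dX=\kappa_0X^2dY$, with $\kappa_0$ constant. The second condition says that ${\bf w}_2$ agrees with one of these fields at the crossing points, so flatness does not depend on the coordinates.

\subsection{Hyperbolic Covariant Coherent Structures}

Let $\boldsymbol\nu$ be the unit normal to an unstable curve at a point where $\theta>0$. For suitable signs of the CLVs,
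\begin{equation}
\boldsymbol\nu=\frac{{\bf w}_2}{\sin\theta}-\cot\theta\,{\bf w}_1,\qquad
\|{\bf F}^n{\bf w}_1\|\ge\frac{\sin\theta}{\|{\bf F}^n{\bf w}_2\|}.
\end{equation}
Hence a normal displacement decays if $\theta=\pi/2$ and grows exponentially otherwise. This is the extremal property of Ref.~\onlinecite{CB}. Since the CLVs need not exist everywhere, we distinguish two versions of it.

\begin{defn}
An \textbf{attracting HCCS} is an unstable curve that is orthogonal to every stable curve crossing it. It is \textbf{exact} if $\lim_{n\to\infty}n^{-1}\log\|{\bf F}^n\boldsymbol\nu\|$ exists and is negative at each of its points. Repelling HCCSs are defined by reversing time.
\end{defn}

The aligned isolines of Ref.~\onlinecite{CB}, with nonzero exponents, are the exact HCCSs. The first notion is weaker, so an obstruction to it is a stronger result. Every statement below has a time reversed counterpart.

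The basic computation compares a smooth line field with the stable curves that accumulate on $W^s(p)$. We write $\asymp$ for equality up to factors bounded above and below.

\begin{lem}\label{lem:key}
In the coordinates \eqref{nf}, let $\gamma$ be a smooth arc crossing the $Y$ axis at $z_*=(0,Y_*)$, $Y_*\ne0$, and let $L$ be a smooth line field along $\gamma$. Let $C$ be a stable curve crossing the $X$ axis at $(X_0,0)$, $X_0\neq0$. For all large $n$, the curve $g^{-n}(C)$ crosses $\gamma$ at a point $z_n$ with $|z_n-z_*|\asymp e^{-n\Omega_0}$. Let $\Delta_n$ be the angle between $L$ and $g^{-n}(C)$ at $z_n$.
\begin{enumerate}
\item[(i)] If $a_m$ is the first nonzero Birkhoff invariant, there is $c>0$ such that $\Delta_n\ge c\,n\,e^{-(m+1)n\Omega_0}$ for all large $n$.
\item[(ii)] If all $a_m$ vanish and $\Delta_n=0$ for all large $n$, then $\kappa(X_0,0)$ equals a number that depends only on $\gamma$ and $L$.
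\end{enumerate}
\end{lem}

\begin{proof}
The function $I$ is a local coordinate on both curves. On $\gamma$ we have $X=I\xi(I)$, with $\xi$ smooth and $\xi(0)=1/Y_*$. On $C$ we have $\log|X|=G(I)$, with $G$ smooth and $G'(0)=\kappa(X_0,0)$. Since $g$ preserves $I$, the curve $g^{-n}(C)$ contains the arc $\log|X|=G(I)-n\Omega(I)$. This arc meets $\gamma$ where
\begin{equation}
\log|I\xi(I)|+n\Omega(I)-G(I)=0 ,
\end{equation}
the sign of $I$ being such that $X$ has the sign of $X_0$. For a large constant $K$ and large $n$, the left side has opposite signs at $|I|=e^{-n\Omega_0\pm K}$. There is thus a solution with $|I_n|\asymp e^{-n\Omega_0}$, which defines $z_n=(X_n,Y_n)$. At $z_n$ the derivative $d\log|X|/dI$ equals $1/I_n+O(1)$ along $\gamma$, and equals
\begin{equation}
k_n=G'(I_n)-n\Omega'(I_n)=O(n)
\end{equation}
along $g^{-n}(C)$. The intersection is therefore transverse. From $dI=Y\,dX+X\,dY$, the slope of $g^{-n}(C)$ at $z_n$ is
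\begin{equation}
\frac{dX}{dY}=\frac{X_n^2k_n}{1-k_nI_n}=O(nI_n^2).
\label{slope}
\end{equation}

If $L(z_*)$ is not tangent to the $Y$ axis, $\Delta_n$ is bounded below. Otherwise $L$ is given by $dX=\sigma(I)\,dY$, with $\sigma$ smooth and $\sigma(0)=0$. If $\sigma'(0)\ne0$, then $\Delta_n\asymp|I_n|$. In both cases (i) holds and the hypothesis of (ii) fails.

In the remaining case $\sigma=X^2s(I)$ with $s$ smooth. Put $R=s/(1+sI)$, a smooth function determined by $\gamma$ and $L$. Then $\sigma=X^2R/(1-RI)$, and subtracting \eqref{slope} gives
\begin{equation}
\Delta_n\asymp I_n^2\,\bigl|G'(I_n)-R(I_n)-n\Omega'(I_n)\bigr| .
\label{delta}
\end{equation}
In case (i), $\Omega'(I)=ma_mI^{m-1}+O(I^m)$. If $G'-R$ vanishes at $0$ to an order less than $m-1$, it dominates $n\Omega'$, because $nI_n\to0$. If not, $G'-R=O(I^{m-1})$ and $n\Omega'$ dominates. Either way the last factor in \eqref{delta} is at least a constant times $n|I_n|^{m-1}$, which proves (i). In case (ii), $\Omega'=0$ and $G'(I_n)=R(I_n)$ for all large $n$. Hence $\kappa(X_0,0)=R(0)$.
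\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be a saddle with at least one crossing point.
\begin{enumerate}
\item[(a)] If an attracting HCCS crosses $W^s(p)\setminus\{p\}$, then $p$ is flat.
\item[(b)] If $p$ is flat, any compact arc of $W^u(p)$ becomes an attracting HCCS after a smooth area preserving change of coordinates, supported near that arc.
\item[(c)] Let $a_m$ be the first nonzero Birkhoff invariant of $p$, and let $\gamma$ be any unstable curve crossing $W^s(p)\setminus\{p\}$ at $z_*$. There is $c>0$ such that, for every small $\ell>0$, some point of $\gamma$ within distance $\ell$ of $z_*$ satisfies
\begin{equation}
\frac\pi2-\theta\ge c\,\ell^{\,m+1}|\log\ell| .
\label{bound}
\end{equation}
\end{enumerate}
In particular, if $p$ has a transverse homoclinic point, an attracting HCCS crossing $W^s(p)\setminus\{p\}$ exists in some area preserving coordinates if and only if $p$ is flat.
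\end{thm}

\begin{proof}
For (a) and (c), apply a fixed iterate of $g$ to the unstable curve and to its normal field. This gives a pair $(\gamma,L)$ as in Lemma \ref{lem:key}, and changes distances and angles by bounded factors. A backward iterate of a crossing point provides $C$.

In (a), the curves $g^{-n}(C)$ are stable curves crossing $\gamma$, so $\Delta_n=0$. By (i), all $a_m$ vanish. We then choose coordinates with $\Omega$ constant and apply (ii) to each crossing point in the square, keeping $(\gamma,L)$ fixed. This shows that $\kappa$ is constant.

In (c), $\Delta_n$ is comparable to $\pi/2-\theta$ at the corresponding point of the original curve. Take the least $n$ for which this point is within $\ell$ of $z_*$. Then $e^{-n\Omega_0}\asymp\ell$, and (i) gives \eqref{bound}.

For (b), let $\kappa_0$ be the common value of $\kappa$. The invariant field $dX=\kappa_0X^2dY$ extends by iteration to a smooth line field $L$ along $W^u(p)$. It is transverse to $W^u(p)$ and tangent to every stable curve that crosses it. Near the given arc, let $s$ be the arclength of the nearest point on the curve and $r$ the signed distance. Consider a stream function that equals $\beta(s)r^2/2$ near the arc and vanishes outside a small neighbourhood. Its time one map $h$ fixes the arc pointwise. The derivative of $h$ on the arc fixes the unit tangent ${\bf t}$ and sends $\boldsymbol\nu$ to $\boldsymbol\nu\pm\beta{\bf t}$. We can therefore choose $\beta$ so that $h$ sends $L$ to the normal field. The arc is then an attracting HCCS of the flow $h_*{\bf v}$.

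The last assertion follows by applying (b) to an arc around a homoclinic point.
\end{proof}

Period maps starting at different times are conjugate by the flow, so a saddle that is not flat obstructs HCCSs at all times. Part (c) also limits approximate structures. On a given unstable curve, an arc centred at $z_*$ on which $\theta\ge\pi/2-\delta$ has length $O\bigl((\delta/|\log\delta|)^{1/(m+1)}\bigr)$ as $\delta\to0$.

\subsection{The angle in chaotic zones}

The points $z_n$ used above are exceptional, whereas a computation on a grid samples typical points. To treat these we use the following facts of Pesin theory. Almost every (a.e.) refers to area in $D$ and to length on curves.

\begin{enumerate}
\item[(P1)] Up to zero area, the points with a positive Lyapunov exponent form at most countably many invariant sets of positive area, on each of which $f$ is ergodic. We call them \emph{chaotic zones}. For a.e.\ ${\bf x}$, the set $W^s({\bf x})$ of points whose orbits approach that of ${\bf x}$ exponentially is a smooth line tangent to ${\bf w}_2$ if ${\bf x}$ is in a chaotic zone, and reduces to ${\bf x}$ otherwise. The same holds backward in time for $W^u({\bf x})$ and ${\bf w}_1$ \cite{Pesin,Ruelle}.
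\item[(P2)] These lines are absolutely continuous \cite{Pesin,BP,LY}. For a.e.\ ${\bf x}$ in a zone $Z$, a.e.\ point of $W^u({\bf x})$ is in $Z$. A measurable subset of $Z$ has zero area if and only if it meets a.e.\ $W^u({\bf x})$ in zero length. If $S$ has zero length in a smooth arc, then for a.e.\ ${\bf y}\in Z$ the line $W^s({\bf y})$ does not cross the arc at a point of $S$.
\item[(P3)] Each zone $Z$ has a saddle $p$ that \emph{belongs} to it, in the following sense. For a.e.\ ${\bf x}\in Z$, $W^u({\bf x})$ crosses the stable manifold of the orbit of $p$, and $W^s({\bf x})$ crosses its unstable manifold \cite{Katok,BCS}.
\item[(P4)] For a.e.\ ${\bf y}\in Z$, if an arc crosses $W^s({\bf y})$, then a sequence of its forward images contains arcs converging in $C^1$ to any given compact arc of $W^u({\bf y})$. This is the inclination lemma of Ref.~\onlinecite{BCS}, Sec.~2.
\end{enumerate}

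The crossings in (P3) avoid the orbit of $p$ for a.e.\ ${\bf x}$, since its invariant manifolds have zero area. The next lemma is proved in Appendix \ref{app:dich}.

\begin{lem}\label{lem:dich}
In a chaotic zone $Z$ one of the following holds.
\begin{enumerate}
\item[(i)] For a.e.\ ${\bf x}\in Z$, ${\bf w}_2$ agrees a.e.\ on $W^u({\bf x})$ with a smooth line field.
\item[(ii)] For a.e.\ ${\bf x}\in Z$, no smooth line field along an arc of $W^u({\bf x})$ agrees with ${\bf w}_2$ on a set of positive length.
\end{enumerate}
\end{lem}

\begin{thm}\label{thm:zone}
Suppose that some saddle belonging to the chaotic zone $Z$ has a nonzero Birkhoff invariant. Then, for a.e.\ ${\bf x}\in Z$, every level set of $\theta$ has zero length in $W^u({\bf x})$ and in $W^s({\bf x})$. Every level set of $\theta$ has zero area in $Z$.
\end{thm}

\begin{proof}
Let $p$ be this saddle, and assume alternative (i). By (P3), an iterate of a typical unstable line contains an arc $\gamma$ as in Lemma \ref{lem:key}. It carries a smooth field $L$ that equals ${\bf w}_2$ outside a set $S$ of zero length. By (P2) and (P3), we can choose ${\bf y}\in Z$ such that $W^s({\bf y})$ crosses $W^u(p)\setminus\{p\}$ and no iterate of $W^s({\bf y})$ crosses $\gamma$ at a point of $S$. Let $C$ be an arc of a backward iterate of $W^s({\bf y})$ that crosses the $X$ axis. Then $z_n\notin S$, so $\Delta_n=0$ for all large $n$. This contradicts Lemma \ref{lem:key}(i).

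Alternative (ii) therefore holds. Where $\theta=\theta_0$, the direction ${\bf w}_2$ is one of the two smooth fields that make the angle $\theta_0$ with $W^u({\bf x})$. So this set has zero length, for every $\theta_0$. The statement on area follows from (P2), and the one on $W^s({\bf x})$ by reversing time.
\end{proof}

Alternative (i) does occur. The chaotic island that Berger and Turaev \cite{BT} obtain in the disc, by blowing up a linear map of the torus, inherits the smooth invariant foliations of that map. The following theorem shows that such flows are exceptional.

\begin{thm}\label{thm:generic}
\begin{enumerate}
\item[(a)] If a flow has an exact HCCS, it has a chaotic zone such that all Birkhoff invariants vanish at every saddle belonging to that zone.
\item[(b)] Among the smooth divergence free fields on $D$ of a given period, with the $C^\infty$ topology, there is a residual set whose members have the following properties at every time $t_0$. There is no exact HCCS, attracting or repelling. No attracting HCCS crosses $W^s(p)\setminus\{p\}$ for a saddle $p$ with a crossing point. The distribution of $\theta$ on each chaotic zone has no atoms.
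\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\gamma$ be an exact attracting HCCS. For rational $\lambda>0$ and integer $k\ge1$, consider the points of $\gamma$ at which
\begin{equation}
e^{-1.1\lambda n}\le\|{\bf F}^n\boldsymbol\nu\|\le e^{-0.9\lambda n}\qquad\text{for all } n\ge k .
\label{block}
\end{equation}
These countably many closed sets cover $\gamma$. By Baire's theorem, one of them contains an arc.

We use the stable manifold theorem of Crovisier and Pujals (Ref.~\onlinecite{CP}, Theorem 5), which for area preserving maps reads as follows. Let $0<\tilde\sigma<\sigma<1$ with $\tilde\sigma^3>\sigma^4$. Consider the points having a unit vector whose $n$th image has norm in $[\tilde\sigma^n,\sigma^n]$ for all $n\ge0$. Each has a local stable manifold tangent to that vector, which shrinks exponentially and depends continuously on the point in the $C^1$ topology.

By \eqref{block}, this applies to $f^k$ with $\sigma=e^{-0.9\lambda k}$ and $\tilde\sigma=e^{-1.1\lambda k}$. We obtain a continuous family of curves crossing $\gamma$, one through each point of an arc. By the intermediate value theorem they cover an open set. By (P1), a.e.\ ${\bf y}$ in this set lies in a chaotic zone, and $W^s({\bf y})$ crosses $\gamma$. Fix a typical such ${\bf y}$, and let $p$ be any saddle belonging to its zone. By (P3) and (P4), a forward image of $\gamma$ crosses the stable manifold of the orbit of $p$, away from the orbit. Hence so does $\gamma$. By (P3) the points of this orbit have crossing points, and Theorem \ref{thm:main}(a) shows that their Birkhoff invariants vanish.

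(b) By (a), (P3) and Theorems \ref{thm:main} and \ref{thm:zone}, it suffices to show that generically $a_1\ne0$ at every saddle. The argument is of the standard kind \cite{Robinson}. Let $P_N$ be the set of points with $f^n({\bf x})={\bf x}$ and $|\operatorname{tr}{\bf F}^n({\bf x})|\ge2+1/N$ for some $n\le N$. It is compact and consists of isolated points, so it is finite. For a nearby field, $P_N$ consists of continuations of some of these points. The condition that $a_1\ne0$ on $P_N$ is thus open.

To see that it is dense, choose one point on each orbit in $P_N$. Let $K$ be a stream function that equals $I^2$ near the chosen points and vanishes near the other points of $P_N$. Composing $f$ with the time $\eta$ map of $K$ keeps these orbits and their multipliers, and changes each $a_1$ by a nonzero multiple of $\eta$. The composition is the period map of
\[
{\bf v}+\eta\beta(t)(\boldsymbol\phi_{t_0}^t)_*\nabla^\perp K,
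\]
where $\boldsymbol\phi$ is the flow of ${\bf v}$ and $\beta$ is a bump function of integral one inside the period. For small $\eta\neq0$ this field satisfies the condition. Intersecting over $N$ completes the proof.
\end{proof}

\section{\label{sec:ex}Examples}

We now verify the obstruction for specific flows, using the following form of Moser's theorem \cite{Moser,Treschev}. Let $\psi=\psi_0+O(\epsilon)$ be an analytic, time periodic stream function, with $\psi_0$ steady. Near a saddle of $\psi_0$ there are area preserving coordinates $(X,Y)$, periodic in $t$ and analytic in all variables including $\epsilon$, in which the stream function is $K(XY,\epsilon)$ with $K(0,\epsilon)=0$. For $\epsilon=0$ they do not depend on $t$, and $K$ equals $\psi_0$ up to a constant. At each time they put the period map in the form \eqref{nf}.

\subsection{A weakly forced Hamiltonian system}

A steady flow on $D$ has no chaotic zone. Indeed, its velocity is a covariant vector with zero exponent at recurrent points where it does not vanish, and hyperbolic stagnation points are isolated. By Theorem \ref{thm:generic}(a) it has no exact HCCS. This does not conflict with the steady example of Ref.~\onlinecite{CB}, which has an unbounded domain and algebraic separation of trajectories.

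Suppose now that $\psi_0$ has a connection from a saddle $p$ to a saddle $p'$, possibly the same one. Let $M(t)$ be the Melnikov function of the forcing, so that $\epsilon M$ is the first order splitting of the connection, measured by $\psi_0$.

\begin{prop}
If $M$ has zeros $t_\pm$ with $M'(t_+)>0>M'(t_-)$, then for all small $\epsilon\ne0$ no attracting HCCS crosses $W^s(p)\setminus\{p\}$.
\end{prop}

\begin{proof}
Let $\lambda$ be the unperturbed exponent of $p$, and let the connection leave $p$ along $X>0$. Over a fixed segment of this axis, long enough to cover a period of the motion, $W^s(p')$ contains the graph
\begin{equation}
I=\epsilon\,c\,M\!\left(t_1-\lambda^{-1}\log X\right)+O(\epsilon^2),
\end{equation}
where $c\neq0$ and $t_1$ are constants and the error is small in $C^1$. The two zeros give crossing points with
\[
\kappa=\frac{d\log X}{dI}=-\frac{\lambda}{\epsilon cM'(t_\pm)}+O(1).
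\]
These values have opposite signs. If all $a_m$ vanish, the analytic function $\Omega$ is constant and $\kappa$ is not. In every case $p$ is not flat, and Theorem \ref{thm:main}(a) applies.
\end{proof}

\subsection{Double gyre}

The double gyre \cite{Shadden,CB} is the flow $\dot x=-\partial_y\psi$, $\dot y=\partial_x\psi$ on $[0,2]\times[0,1]$, with
\begin{equation}
\psi=A\sin\bigl(\pi[x+\epsilon\,x(x-2)\sin\omega t]\bigr)\sin\pi y .
\end{equation}
For small $\epsilon$ it has saddles at the four corners, a saddle $p_0$ near $(1,0)$ and a saddle $p_1$ near $(1,1)$. The curves $W^s(p_0)$ and $W^u(p_1)$ enter the interior and govern the exchange between the gyres. The previous proposition does not apply to $p_0$, whose unstable manifold lies in the wall. We use instead a saddle inside the separatrix layer.

\begin{thm}\label{thm:gyre}
For all $A,\omega>0$ there is $\epsilon_0>0$ such that the following holds for $0<|\epsilon|<\epsilon_0$, at every time. In the interior of the domain, no attracting HCCS crosses $W^s(p_0)$ and no repelling HCCS crosses $W^u(p_1)$.
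\end{thm}

\begin{proof}
A shift by half a period changes the sign of $\epsilon$, so take $\epsilon>0$. The reversing symmetry $(x,y,t)\mapsto(x,1-y,\pi/\omega-t)$ exchanges the two claims, so it suffices to prove the first.

Take a section across the central connection near $p_1$. Appendix \ref{app:gyre} constructs on it a phase $\tau$ and a rescaled stream function $j$, such that $W^u(p_1)$ is the circle $j=0$. The return map through the left gyre is
\begin{equation}
j'=j+\sin\tau,\qquad \tau'=\tau+\alpha-b\log j',\qquad b=\frac{4\omega}{\pi^2A},
\label{sep}
\end{equation}
where $\alpha$ depends on $\epsilon$. The error tends to zero with $\epsilon$ in $C^3$, on compact subsets of $\{j'>0\}$. The trace of $W^s(p_0)$ tends in $C^1$ to the curve $j'=0$. The appendix also shows that, for small $\epsilon$, the trajectories through any arc crossing $W^s(p_0)$ cut the section in a spiral that converges in $C^1$ to $j=0$.

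Fix a small $\eta>0$, depending only on $b$. For any $\alpha$, the map \eqref{sep} has a fixed point $q=(\pi,j_*)$ with $\eta e^{-2\pi/b}\le j_*\le\eta$ and $\alpha-b\log j_*\in2\pi\mathbb Z$. Near $\tau=\pi$ the pair $(j,j')$ is a coordinate system, and orbits satisfy
\begin{equation}
\arcsin(j_{n+1}-j_n)-\arcsin(j_n-j_{n-1})=b\log(j_n/j_*).
\label{rec}
\end{equation}

We first compute $a_1$ at $q$. Put $w_n=j_n/j_*-1$, $u_n=w_{n+1}-w_n$ and $k=b/j_*$. Up to terms of fourth order, \eqref{rec} reads
\begin{equation}
u_n-u_{n-1}+\frac{j_*^2}{6}\left(u_n^3-u_{n-1}^3\right)
=k\left(w_n-\frac{w_n^2}{2}+\frac{w_n^3}{3}\right).
\end{equation}
Thus $q$ is a saddle with multipliers $\Lambda^{\pm1}$, where $\Lambda>1$ and $\Lambda+\Lambda^{-1}=2+k$. Rescale the normal coordinates so that $w=X+Y+c_{20}X^2+c_{11}XY+c_{02}Y^2+\dots$ One step multiplies $X$ by $\Lambda e^{aXY+\dots}$ and divides $Y$ by the same factor, where $a$ is a nonzero multiple of $a_1$. The terms in $X^2$ and $XY$ give
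\[
k(k+3)c_{20}=-k/2,\qquad c_{11}=1 .
\]
The coefficient of $X^2Y$ in $u_n^3-u_{n-1}^3$ is $-3k^2$. The terms in $X^2Y$ therefore give
\begin{equation}
a(\Lambda-\Lambda^{-1})=\frac{j_*^2k^2}{2}+k-k(c_{11}+c_{20})=\frac{b^2}{2}+\frac{k}{2(k+3)}>0 .
\end{equation}
Hence $a_1\ne0$.

We next locate the invariant manifolds of $q$. Prescribe $j_{-1}\in[-j_*,2j_*]$, and write \eqref{rec} for $n\ge0$ as
\[
j_n=j_*\exp\left\{b^{-1}\left[\arcsin(j_{n+1}-j_n)-\arcsin(j_n-j_{n-1})\right]\right\}.
\]
For small $\eta$ the right side maps the ball $\sup_{n\ge0}2^n|j_n-j_*|\le j_*/2$ into itself, with Lipschitz constant $O(j_*/b)$. Its fixed point depends smoothly on $j_{-1}$. So $W^s(q)$ contains a graph over $j\in[-j_*,2j_*]$, which crosses $j=0$. Equation \eqref{rec} is symmetric under $n\mapsto-n$, so $W^u(q)$ crosses $j'=0$.

These arguments apply the map only where $j'\ge j_*/2$, and $j_*$ ranges over a compact interval. The saddle, the inequality $a_1\ne0$ and both crossings therefore persist in the true return map for all small $\epsilon$. They correspond to a periodic orbit of $f$ with the same properties, since Poincar\'e maps of a closed trajectory on different sections are smoothly conjugate.

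This orbit has crossing points, because its unstable manifold crosses $W^s(p_0)$. Any arc that crosses $W^s(p_0)$ also crosses the stable manifold of the orbit, away from the orbit itself, because its spiral converges in $C^1$ to $j=0$. By Theorem \ref{thm:main}(a), such an arc is not an attracting HCCS.
\end{proof}

\section{\label{sec:con}Conclusions}

The extremal property of HCCSs requires a curve that is both aligned with a CLV and contained in the set $\theta=\pi/2$. We have given a necessary and sufficient condition for such a curve to cross the stable manifold of a saddle with a transverse homoclinic orbit. The saddle must be smoothly linearizable, and the slope invariant $\kappa$ must be constant. The condition fails for generic flows and in both examples, and it cannot be restored by changing the time of observation or the coordinates.

These results also affect the reading of a computed $\theta$ field. The set $\theta=\pi/2$ need not be empty, and isolines that cross the CLVs are not excluded. Under the hypothesis of Theorem \ref{thm:zone}, however, a typical CLV line meets this set in zero length. A band of nearly orthogonal CLVs that appears to follow such a line is then only an approximate structure.

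Some cases remain open. Theorems \ref{thm:zone} and \ref{thm:generic} do not assert that chaotic zones exist. Theorem \ref{thm:gyre} gives no value of $\epsilon_0$, so it does not decide the case $\epsilon=0.1$ of Ref.~\onlinecite{CB}. For that value, Theorem \ref{thm:main} would apply to any saddle with a crossing point and $a_1\neq0$, a condition on three derivatives of the period map along one orbit. Finally, the proofs use periodic orbits, and do not cover aperiodic flows such as the chaotically forced Bickley jet.

\appendix

\section{\label{app:dich}Proof of Lemma \ref{lem:dich}}

Let $\lambda>0$ be the exponent on $Z$. We work on an invariant subset of full area. The proof has four steps.

\begin{enumerate}
\item \emph{Parametrization.} For a.e.\ ${\bf x}$ there is a smooth diffeomorphism $\Phi_{\bf x}:\mathbb R\to W^u({\bf x})$, measurable in ${\bf x}$, with $\Phi_{\bf x}(0)={\bf x}$, $\|\Phi_{\bf x}'(0)\|=1$ and
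\begin{equation}
f(\Phi_{\bf x}(u))=\Phi_{f({\bf x})}(\rho({\bf x})u)
\label{aff}
\end{equation}
(Ref.~\onlinecite{KS}, Theorem 2.5). Replace $\Phi_{\bf x}(u)$ by $\Phi_{\bf x}(u/a({\bf x}))$, where
\[
a({\bf x})=\sum_{n\ge0}e^{n\lambda/2}\|{\bf F}^{-n}{\bf w}_1\|\ge1 .
\]
This replaces $|\rho|$ by $e^{\lambda/2}+|\rho|/a$. We may thus assume \eqref{aff} with $e^{\lambda/2}\le|\rho|\le{\rm const}$.

Put ${\bf e}=\Phi_{\bf x}'(u)$ and ${\bf e}^*={\bf e}^\perp/\|{\bf e}\|^2$. For a.e.\ $u$, the direction ${\bf w}_2$ at $\Phi_{\bf x}(u)$ is that of ${\bf e}^*+T_{\bf x}(u){\bf e}$, for a number $T_{\bf x}(u)$. The frame $({\bf e},{\bf e}^*)$ has unit area, so covariance gives
\begin{equation}
T_{f({\bf x})}(\rho u)=\rho^2\left[T_{\bf x}(u)+B_{\bf x}(u)\right],\qquad
B_{\bf x}=\frac{{\bf F}{\bf e}^*\cdot{\bf F}{\bf e}}{\|{\bf F}{\bf e}\|^2}.
\label{temp}
\end{equation}

\item \emph{Subexponential bounds.} Define
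\[
N_k({\bf x})=\max_{1\le i\le k}\sup_{|u|\le1}\|\Phi_{\bf x}^{(i)}(u)\|^{1/i},\qquad
m({\bf x})=\inf_{|u|\le1}\|\Phi_{\bf x}'(u)\| .
\]
By \eqref{aff} and the chain rule, $N_k\circ f\le C_kN_k$ and $m\circ f\ge c\,m$, with positive constants. If a finite measurable function $\varphi$ satisfies $\varphi\circ f-\varphi\le{\rm const}$, then $\varphi(f^n({\bf x}))/n\to0$ a.e.\ as $n\to\pm\infty$. Indeed, the limits exist by the ergodic theorem, and they vanish by recurrence. We apply this to $\log N_k$ and to $-\log m$.

The $C^k$ norm of $B_{\bf x}$ on $[-1,1]$ is bounded by a polynomial in $N_{k+1}$ and $1/m$. It therefore grows subexponentially along a.e.\ orbit.

\item \emph{Removal of the smooth part.} Let $\tilde B_{\bf x}$ be $B_{\bf x}$ minus its Taylor polynomial of degree two at $0$. Put ${\bf x}_i=f^{-i}({\bf x})$, $\rho_i=\rho({\bf x}_1)\cdots\rho({\bf x}_i)$ and
\begin{equation}
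R_{\bf x}(u)=\sum_{i\ge1}\rho_i^2\,\tilde B_{{\bf x}_i}(u/\rho_i).
\end{equation}
On a compact interval, each derivative of the $i$th term is bounded by $|\rho_i|^{-1}$ times a subexponential factor. Hence $R_{\bf x}$ is smooth. It satisfies \eqref{temp} with $\tilde B$ in place of $B$. For $U_{\bf x}=T_{\bf x}-R_{\bf x}$ it follows that
\begin{equation}
U_{f^n({\bf x})}(u)=r_n^2\,U_{\bf x}(u/r_n)+Q_n(u),
\label{scale}
\end{equation}
where $r_n=\rho({\bf x})\cdots\rho(f^{n-1}({\bf x}))$ and $Q_n$ is a polynomial of degree at most two.

\item \emph{Recurrence.} Define
\[
d({\bf x})=\inf_Q\int_{-1}^1\min\{1,|U_{\bf x}-Q|\}\,du ,
\]
the infimum being over polynomials of degree at most two. These form a closed set for convergence in measure. So $d({\bf x})=0$ exactly when $U_{\bf x}$ is a.e.\ such a polynomial on $[-1,1]$. Let $E$ be the set of ${\bf x}$ with $d(f^n({\bf x}))\to0$.

Suppose that $E$ has positive area. By recurrence, $d=0$ a.e.\ on $E$. By ergodicity, a.e.\ ${\bf x}\in Z$ has $d({\bf x}_i)=0$ for infinitely many $i$. By \eqref{scale}, $U_{\bf x}$ is then a.e.\ a polynomial on each interval $|u|\le|\rho_i|$, and hence on $\mathbb R$. Thus $T_{\bf x}$ is a.e.\ equal to a smooth function, which is alternative (i).

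Suppose instead that $E$ has zero area. By (P2), for a.e.\ ${\bf x}$, a.e.\ point of $W^u({\bf x})$ is outside $E$ and has the properties above. If a smooth field agreed with ${\bf w}_2$ on a subset of $W^u({\bf x})$ of positive length, one of these points ${\bf y}$ would be a density point of the subset. Then $U_{\bf y}(u)=Q(u)+O(|u|^3)$ on a set of density one at $0$, with $Q$ of degree at most two. By \eqref{scale}, $U_{f^n({\bf y})}$ differs from such a polynomial by $O(1/|r_n|)$, outside a subset of $[-1,1]$ whose measure tends to zero. This gives ${\bf y}\in E$, a contradiction. So alternative (ii) holds. \qed
\end{enumerate}

\section{\label{app:gyre}Technical details of the double gyre}

We follow the usual construction of the separatrix map \cite{Treschev}. A trajectory near the boundary of the left gyre passes the four saddles $p_0$, $(0,0)$, $(0,1)$ and $p_1$, in this order. Their exponents are $\lambda_i=\lambda+O(\epsilon)$, with $\lambda=\pi^2A$. Near each saddle we take Moser's coordinates, an entry section $|Y|=\delta$ and an exit section $|X|=\delta$. On each section the coordinates are $t$ and $h=K(XY,\epsilon)$, with $h>0$ in the left gyre. The return map to the exit section of $p_1$ is composed of three kinds of passage.

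\begin{enumerate}
\item \emph{Near a saddle.} Here $h$ is conserved, and the transit time is $|K'(I)|^{-1}\log(\delta^2/|I|)$. Thus
\[
t\mapsto t+c_i-\lambda_i^{-1}\log h+O(h\log h),
\]
and the same error bound holds for all derivatives with respect to $\log h$.

\item \emph{Along a wall.} The passage is analytic in $(t,h,\epsilon)$. It preserves $h=0$, because the wall is invariant, and it conserves $h$ when $\epsilon=0$. It therefore has the form
\[
(t,h)\mapsto\bigl(t+T(h)+\epsilon\,u_1,\ h(1+\epsilon\,u_2)\bigr),
\]
with $T$, $u_1$ and $u_2$ analytic, and $u_1$, $u_2$ periodic in $t$.

\item \emph{Along the central connection.} This passage is also analytic, and has the form
\[
(t,h)\mapsto\bigl(t+T(h)+O(\epsilon),\ h+\epsilon M(t)+O(\epsilon^2)+O(\epsilon h)\bigr).
\]
On the unperturbed connection $x=1$ we have $\sin\pi y=\operatorname{sech}\lambda s$ and $\cos\pi y=\tanh\lambda s$, where $s$ is the time since passing $y=1/2$. The forcing changes $\psi_0$ at the rate $\epsilon\pi^3A^2\sin\pi y\cos\pi y\sin\omega t$. Up to a shift of $t$,
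\begin{equation}
M(t)=\pi^3A^2\int_{-\infty}^{\infty}\operatorname{sech}\lambda s\,\tanh\lambda s\,\sin\omega(s+t)\,ds=\mu\cos\omega t,
\end{equation}
where $\mu=\omega\operatorname{sech}[\omega/(2\pi A)]>0$. This Melnikov function was computed in Ref.~\onlinecite{PBB}.
\end{enumerate}

Set $h=\epsilon\mu j$ and $\tau=\omega t+{\rm const}$, with the constant chosen so that $M=\mu\sin\tau$. The central passage gives $j'=j+\sin\tau+O(\epsilon)$, and $W^s(p_0)$ is the curve on which this value vanishes. Composing with the other passages gives \eqref{sep}, where $\alpha$ collects the constant transit times and the term $-\omega\sum_i\lambda_i^{-1}\log(\epsilon\mu)$. On compact subsets of $\{j'>0\}$ the error is $O(\epsilon\log\epsilon)$, together with its derivatives of any fixed order.

It remains to establish the spiral, now with $\epsilon$ small and fixed and $h\to0^+$. By items 1 and 2, in the variables $(t,\log h)$ the map from the entry section of $p_0$ to the exit section of $p_1$ has derivative
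\begin{equation}
\begin{pmatrix}1&-4/\lambda\\0&1\end{pmatrix}+O(\epsilon)+O(h\log h).
\end{equation}
The trajectories through an arc that crosses $W^s(p_0)$ cut the entry section in an arc that crosses $h=0$. Along its branch $h>0$ we have $dt/d\log h=O(h)$. On the image of this branch, $\log h\to-\infty$ and $dt/d\log h=-4/\lambda+O(\epsilon)+o(1)$. For small $\epsilon$ the image is therefore a graph $h(t)$ over a half line, with $h\to0$ and $dh/dt\to0$ as $t\to\infty$. Taking $t$ modulo the period, it converges in $C^1$ to the circle $h=0$.

\begin{thebibliography}{99}
\bibitem{Haller2015} G. Haller, Annu. Rev. Fluid Mech. \textbf{47}, 137 (2015).
\bibitem{Shadden} S. C. Shadden, F. Lekien, and J. E. Marsden, Physica D \textbf{212}, 271 (2005).
\bibitem{Haller2011} G. Haller, Physica D \textbf{240}, 574 (2011).
\bibitem{Farazmand} M. Farazmand, D. Blazevski, and G. Haller, Physica D \textbf{278--279}, 44 (2014).
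\bibitem{Serra} M. Serra and G. Haller, Chaos \textbf{26}, 053110 (2016).
\bibitem{CB} G. Conti and G. Badin, ``Hyperbolic Covariant Coherent Structures in two dimensional flows,'' arXiv:1708.06942 (2017).
\bibitem{Oseledec} V. I. Oseledec, Trans. Moscow Math. Soc. \textbf{19}, 197 (1968).
\bibitem{Ruelle} D. Ruelle, Publ. Math. IH\'ES \textbf{50}, 27 (1979).
\bibitem{Ginelli} F. Ginelli \emph{et al.}, Phys. Rev. Lett. \textbf{99}, 130601 (2007).
\bibitem{Anosov} D. V. Anosov, Proc. Steklov Inst. Math. \textbf{90} (1967).
\bibitem{HK} S. Hurder and A. Katok, Publ. Math. IH\'ES \textbf{72}, 5 (1990).
\bibitem{TZ} M. Tsujii and Z. Zhang, ``Smooth mixing Anosov flows in dimension three are exponentially mixing,'' Ann. Math. \textbf{197} (2023).
\bibitem{EPZ} A. Eskin, R. Potrie, and Z. Zhang, ``Geometric properties of partially hyperbolic measures and applications to measure rigidity,'' arXiv:2302.12981.
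\bibitem{LXZ} M. Leguil, D. Xu, and J. Zhang, ``Extremal distributions of partially hyperbolic systems: the Lipschitz threshold,'' arXiv:2604.01100.
\bibitem{GL} A. Gogolev and M. Leguil, ``Deformation and perturbative rigidity near de la Llave examples,'' arXiv:2601.08593.
\bibitem{BL} J. Bochi and P. Lessa, ``On the distribution of the angle between Oseledets spaces,'' arXiv:2503.04612.
\bibitem{Sternberg} S. Sternberg, Amer. J. Math. \textbf{81}, 578 (1959).
\bibitem{BLW} A. Banyaga, R. de la Llave, and C. E. Wayne, J. Geom. Anal. \textbf{6}, 613 (1996).
\bibitem{Pesin} Ya. B. Pesin, Russian Math. Surveys \textbf{32}(4), 55 (1977).
\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform Hyperbolicity} (Cambridge University Press, 2007).
\bibitem{LY} F. Ledrappier and L.-S. Young, Ann. Math. \textbf{122}, 509 (1985).
\bibitem{Katok} A. Katok, Publ. Math. IH\'ES \textbf{51}, 137 (1980).
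\bibitem{BCS} J. Buzzi, S. Crovisier, and O. Sarig, Ann. Math. \textbf{195}, 421 (2022).
\bibitem{BT} P. Berger and D. Turaev, Adv. Math. \textbf{349}, 1234 (2019).
\bibitem{CP} S. Crovisier and E. Pujals, ``Strongly dissipative surface diffeomorphisms,'' Comment. Math. Helv. \textbf{93}, 377 (2018); arXiv:1608.05999.
\bibitem{Robinson} R. C. Robinson, Amer. J. Math. \textbf{92}, 562 (1970).
\bibitem{Moser} J. Moser, Comm. Pure Appl. Math. \textbf{9}, 673 (1956).
\bibitem{Treschev} D. Treschev and O. Zubelevich, \emph{Introduction to the Perturbation Theory of Hamiltonian Systems} (Springer, 2010).
\bibitem{KS} B. Kalinin and V. Sadovskaya, ``Normal forms for non-uniform contractions,'' J. Mod. Dyn. \textbf{11}, 341 (2017); arXiv:1604.03963.
\bibitem{PBB} K. G. D. S. Priyankara, S. Balasuriya, and E. Bollt, Int. J. Bifurcation Chaos \textbf{27}, 1750156 (2017).
\end{thebibliography}

\end{document}
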